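\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Xcal}{\mathcal X}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{center}
{\bf On composition series of universal localizations}
\bigskip

(Claude. Autonomous unpublished manuscript)
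\end{center}

\bigskip
\begin{quote}
{\footnotesize {\bf Abstract.}
The universal localizations of a finite dimensional algebra form a lattice. For a hereditary algebra this is the lattice of thick subcategories of the bounded derived category. We prove a Jordan H\"older theorem for this lattice, for all finite dimensional algebras over uncountable fields and for hereditary algebras over all fields. The finite maximal chains correspond bijectively to the complete $\tau$-exceptional sequences. They all have the same length, and their factors are the endomorphism rings of the simple modules.}
\end{quote}

\section{Introduction}

A Jordan H\"older theorem for an algebra depends on a choice of the operations by which the algebra is taken apart. Two choices have been studied for derived categories: recollements by derived categories of rings, and passage to arbitrary thick subcategories. Both give a uniqueness theorem for path algebras, and both fail to do so for finite dimensional algebras in general. This article shows that a third choice, universal localization, gives uniqueness without any homological restriction on the algebra.

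\medskip

A {\em composition series} of a ring $A$ will be a finite chain
$$A=A_0\to A_1\to\dots\to A_m=0$$
of pairwise different universal localizations of $A$ into which no further universal localization can be inserted. Nothing else is required of the rings $A_i$. In particular they may a priori be infinite dimensional. This allows a great deal, since every finitely presented algebra is Morita equivalent to a universal localization of a finite dimensional one \cite{NRS}.

\medskip

{\em {\bf Main Theorem \ref{main}.} Let $A$ be a finite dimensional algebra with $n$ simple modules. Suppose that the ground field is uncountable, or that $A$ is hereditary. Then the composition series of $A$ correspond bijectively to the complete $\tau$-exceptional sequences. Each of them has length $n$ and consists of finite dimensional algebras. Its factors are, up to ordering and isomorphism, the endomorphism rings of the simple $A$-modules.}

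\medskip

Here the factors are the residue skew-fields of the endomorphism rings of the members of the $\tau$-exceptional sequence. Uncountability can be weakened to infinite transcendence degree over the prime field. For non-hereditary algebras over smaller fields the question remains open.

\medskip

The first theorem of this kind is due to Angeleri H\"ugel, Koenig and Liu. It concerns stratifications by derived module categories, for hereditary \cite{AKL} and piecewise hereditary algebras \cite{AKL2}. That form of uniqueness fails for general rings \cite{CX}, and even for quasi-hereditary algebras \cite{Ka}. Hirano, Kalck and Ouchi \cite{HKO} considered finite maximal chains of thick subcategories and asked when these all have the same length. Using a theorem of Asai \cite{As1}, they showed that for the path algebra of an acyclic quiver every such chain comes from an exceptional sequence. They also showed that the length is not unique for any connected derived discrete algebra of finite global dimension, unless it is derived equivalent to a Dynkin quiver.

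For hereditary algebras, chains of thick subcategories and chains of universal localizations are the same thing. So the Main Theorem extends the positive result of \cite{HKO} to arbitrary hereditary algebras, determines the factors, and gives it a form that remains true beyond the hereditary case. Universal localizations of representation finite algebras were classified by Marks and \v S\v tov\'\i\v cek \cite{MS}, and related thick subcategories of two-term complexes were studied by Garcia \cite{Ga}. We know of no earlier uniqueness result for chains of universal localizations of arbitrary finite dimensional algebras. The Main Theorem also gives a purely ring theoretic description of the $\tau$-exceptional sequences of Buan and Marsh \cite{BM}.

\medskip

The proof is an induction by perpendicular reduction, as in \cite{AKL}. The difficulty is to find a rigid object with which to begin. We first show that the maps inverted by a term of a composition series are stable under general deformation. We then show that a general map between two projective modules is either rigid, or does not generate another general map. The second statement is related to results of Asai \cite{As2} and of Mousavand and Paquette \cite{MP}, who obtain infinite families of bricks from non-rigid $g$-vectors. Our proof does not use them.

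\medskip

Section \ref{prel} fixes notation and describes localization at an indecomposable presilting complex. Section \ref{reduce} proves the alternative for general maps. In Section \ref{skew} the same technique is used to compare endomorphism rings. Section \ref{refine} contains two ways of refining a chain. The Main Theorem is proved in Section \ref{proof}, and Section \ref{limits} discusses its hypotheses.

\section{Universal localizations, two-term complexes and $\tau$-perpendicular categories}\label{prel}

Throughout, $A$ is a finite dimensional algebra over a field $k$, with $n$ simple modules up to isomorphism. Modules are right modules unless stated otherwise. We write $\Dcal(A)$ for the unbounded derived category and $\per A$ for the subcategory of perfect complexes.

\subsection{Universal localizations}\label{univ}
Let $\Sigma$ be a set of maps between finitely generated projective modules over a ring $R$. The {\em universal localization} $R\to R_\Sigma$ is the initial ring homomorphism under which all maps in $\Sigma$ become invertible \cite[Theorem 4.1]{Sch}. It is a ring epimorphism. The $R_\Sigma$-modules are the $R$-modules $X$ for which the map $\Hom_R(\sigma,X)$ is bijective for all $\sigma\in\Sigma$. We allow the zero ring, and we identify localizations that are isomorphic under $R$.

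An $R_\Sigma$-module $X$ is {\em stably induced} if $X\oplus (P\otimes_RR_\Sigma)\cong Q\otimes_RR_\Sigma$ for some finitely generated projective $R$-modules $P$ and $Q$.

\begin{thm}[{\cite[Theorem 4.6]{Sch}}]\label{iterate}
A universal localization of $R_\Sigma$ at maps between stably induced modules is a universal localization of $R$.
\end{thm}

Let $A\to B\to C$ be ring homomorphisms, where $B$ and $C$ are universal localizations of $A$. We say that $C$ {\em covers} $B$ if $B\ne C$ and $B\to C$ factors through no third universal localization of $A$. Thus each term of a composition series covers the previous one. A cover is obtained by inverting one more map. So every term is of the form $A_\sigma$ for a single map $\sigma$, and hence is a finitely presented $k$-algebra.

\subsection{Two-term complexes}
We view a map $\sigma:P\to Q$ between finitely generated projective $A$-modules as a complex in degrees $-1$ and $0$, and call it a {\em two-term complex}. Put $E(\sigma,X)=\Hom_{\Dcal(A)}(\sigma,X[1])$. The functor $E(\sigma,-)$ is right exact on modules, and $E(\sigma,\sigma')=E(\sigma,H^0\sigma')$ for every two-term complex $\sigma'$. The following is well known, cf.~\cite{NR}.

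\begin{lem}\label{thick}
A two-term complex $\sigma$ is inverted by $A_\Sigma$ if and only if it lies in the thick subcategory $\thick(\Sigma)$ of $\per A$.
\end{lem}

\begin{proof}
The perfect complexes that become acyclic over $A_\Sigma$ form a thick subcategory. This gives one implication. For a two-term complex $\gamma$ and $X\in\Dcal(A)$ there are exact sequences
$$0\to\Coker\Hom_A(\gamma,H^{i-1}X)\to\Hom_{\Dcal(A)}(\gamma,X[i])\to\Ker\Hom_A(\gamma,H^iX)\to0.$$
So $X$ is right orthogonal to all shifts of $\Sigma$ if and only if all $H^iX$ are $A_\Sigma$-modules. If $A_\Sigma$ inverts $\sigma$, every such $X$ is right orthogonal to all shifts of $\sigma$. Then $\sigma$ lies in the localizing subcategory generated by $\Sigma$. Being compact, it lies in $\thick(\Sigma)$ by \cite[Lemma 2.2]{Ne}.
\end{proof}

A two-term complex $U$ is {\em presilting} if $E(U,U)=0$. The indecomposable ones are the minimal projective presentations of the indecomposable $\tau$-rigid modules, and the shifts $P[1]$ of the indecomposable projective modules \cite{AIR}. If a presilting complex $P\to Q$ has radical differential, then every map $P\to Q$ is radical. So $P$ and $Q$ have no common non-zero summand.

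\subsection{Localizing at a presilting complex}\label{presilt}
Let $U$ be an indecomposable two-term presilting complex. Choose a triangle
$$A\to Y\to U'\to A[1]$$
whose last map is a right $\add U$-approximation. Then $Y\oplus U$, the Bongartz completion of $U$, is a two-term presilting complex generating $\per A$. It has $n$ non-isomorphic indecomposable summands; see \cite{AI,AIR}.

The finite dimensional $A_U$-modules form the {\em $\tau$-perpendicular category} of $U$. This is a module category with $n-1$ simple objects, by \cite[Theorem 3.8]{Ja} and \cite[Theorems 4.12 and 4.16]{DIRRT}. We need the following form of this result.

\begin{prop}\label{jasso}
The algebra $A_U$ is finite dimensional, with $n-1$ simple modules. There is a surjective ring homomorphism $\End(Y)\to A_U$ vanishing on all maps that factor through $\add U$. The universal localizations of $A_U$ are exactly those of $A$ that invert $U$.
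\end{prop}

\begin{proof}
Let $M=H^0Y$, let $tM$ be the trace of $H^0U$ in $M$, and put $L=M/tM$. By right exactness, $E(Y\oplus U,-)$ vanishes on $M$, $tM$ and $L$. Hence $\Hom(U,M)\to\Hom(U,L)$ is surjective. It is also zero, so $L$ is an $A_U$-module. For every $A_U$-module $X$ we have
$$\Hom(L,X)=\Hom(M,X)=\Hom(Y,X)=\Hom(A,X).$$
Thus $L\cong A_U$ as a module, and $A_U\cong\End_A(L)$ is finite dimensional.

The construction of $L$ from $Y$ is functorial and sends $U$ to zero. The resulting homomorphism $\End(Y)\to\End_A(L)$ is the composite of the surjections $\End(Y)\to\Hom(Y,M)\to\Hom(Y,L)$.

We have $Y\otimes_AA_U\cong A_U$ in $\per A_U$. By the surjectivity just shown, every indecomposable projective $A_U$-module is homotopy equivalent to $Y_j\otimes_AA_U$ for some indecomposable summand $Y_j$ of $Y$. It is therefore stably induced, and Theorem \ref{iterate} applies. Conversely, if $A_\Sigma$ inverts $U$, it is the localization of $A_U$ at $\Sigma\otimes_AA_U$.
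\end{proof}

\begin{lem}\label{cover}
The localization $A_U$ covers $A$. If $V$ is another indecomposable two-term presilting complex and $A_U=A_V$, then either $U\cong V$, or $U$ and $V$ are $P$ and $P[1]$ for a projective module $P$.
\end{lem}

\begin{proof}
We take all complexes with radical differential. Let $\sigma\ne0$ be a two-term complex in $\thick(U)$. By Lemma \ref{thick}, for the first claim we have to show that $A_\sigma$ inverts $U$.

\smallskip

{\it First case:} $U$ is $eA$ or $eA[1]$ for a primitive idempotent $e$. Then both terms of $\sigma$ lie in $\add eA$, and $\sigma$ is a matrix over $\rad(eAe)$. Suppose that the image of $eAe$ in $A_\sigma$ is non-zero. It is a finite dimensional local algebra, so it contains an element $s\neq0$ that is annihilated on both sides by its radical. Then $s\sigma=0$ and $\sigma s=0$. This is impossible, since $\sigma$ is invertible over $eA_\sigma e$ and has at least one row or column. So $e$ maps to zero in $A_\sigma$, as required. If $\sigma$ is presilting, one of its two terms vanishes, which gives the second claim in this case.

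\smallskip

{\it Second case:} both terms of $U$ are non-zero. We show that $\sigma\in\add U$, which gives both claims. We use the following fact \cite[Proposition 2.23]{AI}: if $C\in\thick(U)$ and $\Hom(U,C[i])=0$ for all $i>0$, then there is a triangle
\begin{equation}\label{triangle}
U_0\to C\to C'\to U_0[1]
\end{equation}
with $U_0\in\add U$ and $C'$ an iterated extension of objects in $\add U[i]$, $i\ge1$.

Choose a triangle $\sigma\to C\to U_1\to\sigma[1]$ whose last map is a minimal right $\add U$-approximation. The fact applies to $C$. The composite $U_0\to C\to U_1$ is surjective on $H^0$, and it is radical by minimality. Since $H^0U\ne0$ and $\rad\End(U)$ is nilpotent, this forces $U_1=0$. Thus $E(U,\sigma)=0$. Applying the duality $\Hom_A(-,A)[1]$, we get $E(\sigma,U)=0$ in the same way. Now take $C=\sigma$ in \eqref{triangle}. The map $\sigma\to C'$ is zero, so $\sigma$ is a summand of $U_0$.
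\end{proof}

Following \cite{BM}, a {\em complete $\tau$-exceptional sequence} of $A$ is defined recursively. It consists of an indecomposable $\tau$-rigid module, with minimal projective presentation $U$, together with a complete $\tau$-exceptional sequence of $A_U$. The zero algebra has only the empty sequence.

\subsection{Hereditary algebras}\label{hered}
For a finite dimensional algebra $\Lambda$, let $\Delta(\Lambda)$ be the multiset of isomorphism classes of the skew-fields in the Wedderburn decomposition of $\Lambda/\rad\Lambda$. These are the endomorphism rings of the simple $\Lambda$-modules. The next theorem is due to Ringel for tilting modules, and to Angeleri H\"ugel, Koenig and Liu in general.

\begin{thm}[{\cite[Theorem 4]{Ri2}, \cite[Corollary 5.2]{AKL}}]\label{ringel}
If $T$ is a tilting complex over a hereditary artin algebra $H$, then $\Delta(\End T)=\Delta(H)$.
\end{thm}

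Let $A$ be hereditary. Then every thick subcategory of $\per A$ is generated by two-term complexes. So by Lemma \ref{thick} the universal localizations correspond to the thick subcategories. These in turn correspond to the {\em wide} subcategories of $\md A$, those closed under kernels, cokernels and extensions \cite{Br}.

Recall that a {\em brick} is a module whose endomorphism ring is a skew-field. The modules filtered by a set of pairwise Hom-orthogonal bricks form a wide subcategory, with these bricks as its simple objects, and every wide subcategory arises in this way \cite{Ri1}. Suppose there are finitely many simple objects and their Ext-quiver has no oriented cycle. Then they can be ordered into an exceptional sequence, and the wide subcategory is equivalent to $\md H$ for a finite dimensional hereditary algebra $H$; see \cite{Ri2}.

\section{Reducing endomorphism complexes}\label{reduce}

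The method of this section is a version of the reduction algorithm for matrix problems of Roiter, Kleiner, Drozd and Belitski\u\i; see \cite{Dr,Se}. We apply it to the whole endomorphism complex, including its negative part, so that it gives information on thick subcategories.

Let $P$ and $Q$ be finitely generated projective $A$-modules without a common non-zero summand. Grade the algebra $\Ecal=\End_A(P\oplus Q)$ by
$$\Ecal^{-1}=\Hom(Q,P),\qquad \Ecal^0=\End(P)\times\End(Q),\qquad \Ecal^1=\Hom(P,Q).$$
By our assumption, $N=\Ecal^{-1}\Ecal^1+\Ecal^1\Ecal^{-1}$ is a nilpotent ideal of $\Ecal^0$. For $\sigma,\sigma'\in\Ecal^1$, the complex of homomorphisms from $\sigma$ to $\sigma'$ is $\Ecal$ with differential
$$d_{\sigma,\sigma'}(f)=\sigma'f-(-1)^{|f|}f\sigma .$$

\begin{defn}
A {\em reduction} is a pair $(B,\Xcal)$, where $B$ is a unital graded subalgebra of $\Ecal$ and $\Xcal$ is a coset of $B^1$ in $\Ecal^1$, with the following property. For all $\sigma,\sigma'\in\Xcal$, the space $B$ is a subcomplex of $(\Ecal,d_{\sigma,\sigma'})$, and $\Ecal/B$ is acyclic.
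\end{defn}

For example, $(\Ecal,\Ecal^1)$ is a reduction. Suppose that $(B,\Xcal)$ is a reduction with $B^1\neq0$. Choose a surjection $\pi:B^1\to W$ onto a simple $B^0$-bimodule. Every $\sigma\in\Xcal$ then defines a derivation
$$\delta_\sigma:B^0\to W,\qquad \delta_\sigma(f)=\pi(\sigma f-f\sigma).$$

\begin{lem}\label{step}
If $\delta_\sigma$ is surjective, then $B'=B^{-1}\oplus\Ker\delta_\sigma\oplus\Ker\pi$ and $\Xcal'=\sigma+\Ker\pi$ form a reduction.
\end{lem}

\begin{proof}
Let $h\in B^{-1}$ and $x\in\Ker\pi$, and put $g=\sigma h+h\sigma\in B^0$. Since $\Ecal^2=0$, we have
$$\delta_\sigma(hx)=\pi(gx)=0,\qquad \delta_\sigma(xh)=-\pi(xg)=0,\qquad \delta_\sigma(g)=0 .$$
Moreover, $\Ker\delta_\sigma$ is a subalgebra of $B^0$ and $\Ker\pi$ is a sub-bimodule of $B^1$. It follows that $B'$ is a subalgebra, and that it is stable under $d_{\sigma+x,\sigma+x'}$ for all $x,x'\in\Ker\pi$. For each of these differentials, $B/B'$ is the complex $\delta_\sigma:B^0/\Ker\delta_\sigma\to W$, which is acyclic. Hence $\Ecal/B'$ is acyclic.
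\end{proof}

\begin{prop}\label{alternative}
Let $k$ be infinite. Then at least one of the following holds.
\begin{enumerate}
\item The presilting complexes form a non-empty Zariski open subset of $\Ecal^1$.
\item There is a non-empty Zariski open subset $\Omega\subseteq\Ecal^1\times\Ecal^1$ such that $\sigma\notin\thick(\sigma')$ for all $(\sigma,\sigma')\in\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Extension of scalars preserves the nilpotency of $N$ and the relation $\sigma\in\thick(\sigma')$. It also commutes with $E(\sigma,\sigma)$. Since $k$-points are dense in affine space, we may assume that $k$ is algebraically closed.

Choose a reduction $(B,\Xcal)$ with $\dim B$ minimal. If $B^1=0$, then the element $\sigma\in\Xcal$ satisfies $E(\sigma,\sigma)=H^1(B)=0$. This is an open condition, so (1) holds. From now on let $B^1\ne0$, and choose $\pi:B^1\to W$ as above. By Lemma \ref{step}, no $\delta_\sigma$ is surjective.

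\smallskip

{\it The bimodule $W$.} The radical $J$ of $B^0$ annihilates $W$ on both sides. So the restriction of $\delta_\sigma$ to $J$ is a bimodule map, and it must be zero. Thus $\delta_\sigma$ is a derivation of the product of matrix algebras $B^0/J$, and is therefore inner. Fix $\sigma_0\in\Xcal$ and $c_0\in W$ with $\delta_{\sigma_0}(f)=c_0f-fc_0$. Put $c(\sigma)=c_0+\pi(\sigma-\sigma_0)$. Then $c:\Xcal\to W$ is a surjective affine map, and
\begin{equation}\label{cocycle}
\pi(\sigma'f-f\sigma)=c(\sigma')f-fc(\sigma)\qquad\text{for } f\in B^0 \text{ and } \sigma,\sigma'\in\Xcal .
\end{equation}
Write $W=\Hom_k(V',V)$ for simple left $B^0$-modules $V$ and $V'$. If $V\not\cong V'$, choose $\sigma$ such that $c(\sigma)$ is injective or surjective. Then $\delta_\sigma$ is surjective, which is excluded. Hence $W=\End_k(V)$, and the bimodule structure is given by the action $\rho:B^0\to\End_k(V)$.

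\smallskip

{\it A family of functors.} Let $\mathcal C$ be the differential graded category with objects $\Xcal$ and morphism complexes $(B,d_{\sigma,\sigma'})$. For $\lambda\in k$ and $\sigma\in\Xcal$, let $F_\lambda(\sigma)$ be the complex of vector spaces
$$V\xrightarrow{\ c(\sigma)-\lambda\ }V$$
in degrees $-1$ and $0$. On morphisms, let $F_\lambda$ be zero on $B^{-1}$, let $F_\lambda(f)=(\rho(f),\rho(f))$ for $f\in B^0$, and let $F_\lambda(x)=\pi(x)$ for $x\in B^1$.

The products $B^{-1}B^1$ and $B^1B^{-1}$, and the differentials of the elements of $B^{-1}$, all lie in $B^0\cap N$. This is a nilpotent ideal of $B^0$, so $\rho$ vanishes on it. As $\pi$ is a bimodule map, it follows that $F_\lambda$ respects composition. By \eqref{cocycle} it also respects the differentials. So $F_\lambda$ is a differential graded functor.

By the definition of a reduction, $\mathcal C$ is quasi-equivalent to the full differential graded subcategory of perfect complexes on the objects $\Xcal$. Passing to pretriangulated hulls \cite{BK} and splitting idempotents, we obtain a triangle functor
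$$F_\lambda:\thick(\Xcal)\to\Dcal(k).$$
It vanishes on $\sigma\in\Xcal$ exactly when $\lambda$ is not an eigenvalue of $c(\sigma)$. Its kernel is thick. Hence $\sigma\notin\thick(\sigma')$ whenever $c(\sigma)$ and $c(\sigma')$ have no common eigenvalue. Such pairs form a non-empty open subset $\Omega_0$ of $\Xcal\times\Xcal$.

\smallskip

{\it Density.} The unit group $G$ of $\Ecal^0$ acts on $\Ecal^1$ by conjugation, and conjugate complexes are isomorphic. The differential of the action map $G\times\Xcal\to\Ecal^1$ at $(1,\sigma)$ has image $d_{\sigma,\sigma}(\Ecal^0)+B^1$. This is all of $\Ecal^1$, because $\Ecal/B$ is acyclic. So the action map is dominant. Therefore $(G\times G)\Omega_0$ is constructible and dense, and it contains a non-empty open set $\Omega$.
\end{proof}

\section{Comparing skew-fields}\label{skew}

In this section $k$ is arbitrary. We show that no step of the reduction algorithm creates a new skew-field.

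\begin{lem}\label{derivation}
Let $\Lambda$ be a finite dimensional algebra, $W$ a simple $\Lambda$-bimodule on which $k$ acts centrally, and $\delta:\Lambda\to W$ a surjective $k$-linear derivation. Then $\Delta(\Ker\delta)\subseteq\Delta(\Lambda)$ as multisets.
\end{lem}

\begin{proof}
The restriction of $\delta$ to $J=\rad\Lambda$ is a bimodule map. If it is surjective, then $\Ker\delta$ maps onto $\Lambda/J$ with nilpotent kernel, and the two multisets are equal. Otherwise $J\subseteq\Ker\delta$, and we may assume that $\Lambda=\prod\Lambda_l$ is a product of simple algebras with unit elements $e_l$. Then $W=e_iWe_j$ for some $i$ and $j$, and $\delta$ vanishes on $\Lambda_l$ for $l\notin\{i,j\}$.

If $i=j$, then $\delta(e_i)=\delta(1)=0$. So $\dim\delta(\Lambda)<\dim\Lambda_i\le\dim W$, a contradiction. Thus $i\ne j$. With $c=\delta(e_j)=-\delta(e_i)$ we get
$$\delta(x+y)=cy-xc\qquad\text{for } x\in\Lambda_i,\ y\in\Lambda_j .$$

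Write $\Lambda_i=M_a(D)$, $\Lambda_j=M_b(D')$ and $W=M_{a\times b}(W_0)$, with skew-fields $D$ and $D'$. The algebra
$$H=\begin{pmatrix}D&W_0\\0&D'\end{pmatrix}$$
is hereditary. Its indecomposable projective modules $P_1,P_2$ satisfy $\Hom(P_2,P_1)=W_0$ and $\Hom(P_1,P_2)=0$. View $c$ as a two-term complex $P_2^b\to P_1^a$. Its endomorphism complex is $\delta:\Lambda_i\times\Lambda_j\to W$. So $c$ has no self-extensions in non-zero degrees, and
$$\Ker\delta=\End(c)\times\prod_{l\ne i,j}\Lambda_l .$$

If $c$ has two non-isomorphic indecomposable summands, it is a tilting complex. Otherwise it is a shift of a power of an indecomposable module without self-extensions, and by Bongartz's lemma this module is a summand of a tilting module. In both cases Theorem \ref{ringel} gives $\Delta(\End c)\subseteq\{D,D'\}$.
\end{proof}

\begin{prop}\label{factors}
(1) If $\sigma$ is a two-term presilting complex, then $\Delta(\End\sigma)\subseteq\Delta(A)$.

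(2) If $U$ is an indecomposable two-term presilting complex, then $\Delta(A)$ is the disjoint union of $\Delta(\End U)$ and $\Delta(A_U)$.
\end{prop}

\begin{proof}
(1) Take $\sigma:P\to Q$ radical. Then $P$ and $Q$ have no common non-zero summand, so $\Delta(\Ecal^0)\subseteq\Delta(A)$. In every reduction $(B,\Xcal)$ with $\sigma\in\Xcal$ we have $H^1(B,d_{\sigma,\sigma})=0$. So $\delta_\sigma$ is surjective for every choice of $\pi$. Starting from $(\Ecal,\Ecal^1)$, apply Lemma \ref{step} until $B^1=0$. By Lemma \ref{derivation}, the final reduction satisfies $\Delta(B^0)\subseteq\Delta(A)$. Finally, $\End\sigma=H^0(B)$ is the quotient of $B^0$ by an ideal contained in $N$, so $\Delta(\End\sigma)=\Delta(B^0)$.

(2) The Bongartz completion $Y\oplus U$ has $n$ non-isomorphic indecomposable summands. So (1) gives $\Delta(\End(Y\oplus U))=\Delta(A)$. The surjection in Proposition \ref{jasso} shows that $\Delta(A_U)$ is contained in the part of this multiset that comes from the summands other than $U$. Both have $n-1$ elements.
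\end{proof}

\section{Refining chains of localizations}\label{refine}

We give two constructions that insert a new term into a chain. The first needs a large field, and the second needs a hereditary algebra.

Call a $k$-algebra $R$ {\em matrix algebraic} if every square matrix over $R$ is algebraic over $k$. The proof of the next result is a variant of Amitsur's resolvent argument \cite{Am}.

\begin{prop}\label{algebraic}
Suppose that $k$ has infinite transcendence degree over its prime field. Then every term of a composition series of $A$ is matrix algebraic.
\end{prop}

\begin{proof}
The zero ring is matrix algebraic. Assume that $A_{i+1}$ is, but that some matrix $a\in M_r(R)$ over $R=A_i$ is transcendental. As $R$ is finitely presented, we can write $R=R_0\otimes_{k_0}k$, where $k_0$ is a finitely generated subfield of $k$ and $a\in M_r(R_0)$.

Over $A_{i+1}$, the matrix $a-\lambda$ is invertible for all but finitely many $\lambda\in k$. Choose such a $\lambda$ that is transcendental over $k_0$. Let $R'$ be the localization of $R$ at $a-\lambda$. It is a universal localization of $A$ by Theorem \ref{iterate}, and we have homomorphisms
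$$A_i=R\to R'\to A_{i+1}.$$
We reach a contradiction by showing that neither is an isomorphism.

Suppose that $a-\lambda$ is invertible over $R$. Applying a $k_0(\lambda)$-linear retraction $k\to k_0(\lambda)$, we see that it is invertible over $R_0\otimes_{k_0}k_0(\lambda)$. Clearing denominators gives an identity $(a-t)b(t)=f(t)$ in $M_r(R_0)[t]$, with $0\ne f\in k_0[t]$. The evaluation $\sum t^jx_j\mapsto\sum a^jx_j$ sends the left side to zero. So $f(a)=0$, contrary to the choice of $a$. Hence $R\ne R'$.

Embed $k_0(\lambda)$ into $L=k_0((t^{-1}))$ by $\lambda\mapsto t$, and choose a common field extension $K$ of $k$ and $L$ over $k_0(\lambda)$. The natural maps
$$R\to R_0\otimes_{k_0}K=(R_0\otimes_{k_0}L)\otimes_LK\to R_0((t^{-1}))\otimes_LK$$
are injective. Over the last ring, $a-\lambda=-t(1-at^{-1})$ is invertible. So $R\to R'$ is injective, and $a$ is still transcendental as a matrix over $R'$. Hence $R'\ne A_{i+1}$.
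\end{proof}

The second construction deforms a cycle of extensions into an orthogonal brick. It takes the place of the geometric theorem of Asai \cite{As1} that is used in \cite{HKO}, and it works over every field.

\begin{lem}\label{cycle}
Let $A$ be hereditary, and let $\Wcal$ be a wide subcategory of $\md A$ with finitely many simple objects. If their Ext-quiver has an oriented cycle, then there is a wide subcategory strictly between $\Wcal$ and $\md A$.
\end{lem}

\begin{proof}
Choose pairwise non-isomorphic simple objects $B_i$ of $\Wcal$, indexed by $\mathbb Z/s$, and non-zero classes $\xi_i\in\Ext^1(B_i,B_{i+1})$. Put $X_0=\bigoplus B_i$ and $\xi=\sum\xi_i\in\Ext^1(X_0,X_0)$. Let $B$ be any simple object of $\Wcal$. A non-zero map $f:B\to X_0$ is an isomorphism onto one of the summands $B_i$, so $\xi f\ne0$. In the same way, $g\xi\ne0$ for every non-zero $g:X_0\to B$.

Let $\sigma:P\to Q$ be a projective resolution of $X_0$, and represent $\xi$ by a map $\eta:P\to Q$. Let $X$ be the cokernel of $\sigma+t\eta$ over $A[t]$. Since $\sigma$ is injective, the localization $X_O$ of $X$ at $O=k[t]_{(t)}$ is free over $O$. The module $X/t^2X$ is a self-extension of $X_0$ with class $\pm\xi$.

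Suppose there is a non-zero $A\otimes O$-linear map $B\otimes O\to X_O$. Dividing by a power of $t$, we may assume that its reduction $f:B\to X_0$ is non-zero. As $f$ lifts to $X/t^2X$, we get $\xi f=0$, a contradiction. Dually, there is no non-zero map $X_O\to B\otimes O$.

By semicontinuity, for all but finitely many irreducible polynomials $p$ the module $X_p=X/pX$ is non-zero and Hom-orthogonal, over $A\otimes k[t]/(p)$, to each of the finitely many modules $B\otimes k[t]/(p)$. Induction and coinduction agree for a finite field extension. So $\Hom_A(B,X_p)=0=\Hom_A(X_p,B)$ for all simple objects $B$ of $\Wcal$.

Let $Z$ be of minimal length among the images of non-zero $A$-endomorphisms of $X_p$. Then $Z$ is a brick, and it is both a submodule and a factor module of $X_p$. So $Z$ is Hom-orthogonal to the simple objects of $\Wcal$. Together with them it forms the set of simple objects of a larger wide subcategory. This subcategory is not $\md A$, because the Ext-quiver of $A$ has no oriented cycle.
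\end{proof}

\section{A Jordan H\"older theorem for universal localizations}\label{proof}

We begin by identifying the first step of a composition series.

\begin{prop}\label{first}
Let $k$ be infinite, and let $R$ be a matrix algebraic universal localization that covers $A$. Then $R=A_U$ for an indecomposable two-term presilting complex $U$.
\end{prop}

\begin{proof}
Suppose that $R$ inverts $\sigma:P\to Q$, and let $\eta:P\to Q$ be any map. The endomorphism $\sigma^{-1}\eta$ of $P\otimes_AR$ is algebraic. Therefore
\begin{equation}\label{line}
\sigma+t\eta\ \text{ is inverted by $R$ for all but finitely many } t\in k .
\end{equation}

We claim that $R$ inverts a map between two projective modules that are not both zero and have no common non-zero summand. Start with any non-invertible map $\sigma:P\to Q$ that is inverted by $R$.

If $P\cong Q$, view $\sigma$ as an endomorphism. By Fitting's lemma it is the direct sum of an automorphism and a nilpotent endomorphism of a summand $P'\ne0$. Then $P'\otimes_AR=0$, so $R$ inverts $0\to P'$.

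Otherwise write $P=P'\oplus C$ and $Q=Q'\oplus C$, where $P'$ and $Q'$ have no common non-zero summand. Apply \eqref{line} with $\eta$ the identity of $C$. For almost all $t$, the component $C\to C$ of $\sigma+t\eta$ is invertible. Then $\sigma+t\eta$ is isomorphic to the direct sum of $1_C$ and a map $P'\to Q'$. This proves the claim.

Now let $\sigma:P\to Q$ be as in the claim. No map $\sigma':P\to Q$ is invertible over $A$. Since $R$ covers $A$, we have $A_{\sigma'}=R$ whenever $R$ inverts $\sigma'$. By \eqref{line}, the maps inverted by $R$ are Zariski dense in $\Hom(P,Q)$, because they contain almost all points of every line through $\sigma$. So the pairs of such maps are dense in $\Hom(P,Q)^2$.

For each such pair $(\sigma',\sigma'')$, Lemma \ref{thick} gives $\sigma'\in\thick(\sigma'')$. Thus case (2) of Proposition \ref{alternative} does not occur. By case (1) and density, $R$ inverts a presilting complex $P\to Q$. This complex is non-zero in $\per A$, and we may take any indecomposable summand for $U$.
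\end{proof}

\begin{thm}\label{main}
Let $A$ be a finite dimensional $k$-algebra with simple modules $S_1,\dots,S_n$. Assume that $k$ has infinite transcendence degree over its prime field, or that $A$ is hereditary. Then $A$ has a composition series, and every composition series $A=A_0\to A_1\to\dots\to A_m=0$ has the following properties.
\begin{enumerate}
\item All $A_i$ are finite dimensional, and $m=n$.
\item Each $A_i$ is the localization of $A_{i-1}$ at the minimal projective presentation of an indecomposable $\tau$-rigid $A_{i-1}$-module $M_i$, which is unique up to isomorphism.
\item The factors $\End(M_i)/\rad\End(M_i)$ are the skew-fields $\End_A(S_1),\dots,\End_A(S_n)$, up to ordering and isomorphism.
\end{enumerate}
Assigning the modules $M_i$ to a series is a bijection between composition series and isomorphism classes of complete $\tau$-exceptional sequences.
\end{thm}

\begin{proof}
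We use induction on $n$, the case $n=0$ being trivial. Let a composition series be given. We first show that $A_1=A_U$ for an indecomposable two-term presilting complex $U$.

\smallskip

{\it First case:} $k$ has infinite transcendence degree. Then $A_1$ is matrix algebraic by Proposition \ref{algebraic}, and Proposition \ref{first} applies.

\smallskip

{\it Second case:} $A$ is hereditary. By Subsection \ref{hered}, the series corresponds to a maximal chain of wide subcategories
$$0=\Wcal_0\subset\Wcal_1\subset\dots\subset\Wcal_m=\md A .$$
Each $\Wcal_j$ is generated by one module. Its simple objects are therefore the finitely many composition factors of that module in $\Wcal_j$.

Suppose that $\Wcal_j\simeq\md H$ for a finite dimensional hereditary algebra $H$. Lemma \ref{cycle}, applied to $H$, shows that the Ext-quiver of $\Wcal_{j-1}$ has no oriented cycle. So $\Wcal_{j-1}$ is again of this form. By descending induction, this holds for $\Wcal_1$. Hence $\Wcal_1$ contains a brick without self-extensions, and by minimality it is generated by that brick. Take for $U$ its minimal projective resolution. The algebra $A_U$ is again hereditary, since $\md A_U$ is a wide subcategory of $\md A$.

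\smallskip

In both cases, Lemma \ref{cover} shows that $U$ can be chosen as the minimal projective presentation of an indecomposable $\tau$-rigid module $M_1$, and that $A_1$ determines $M_1$. By Proposition \ref{jasso}, the algebra $A_1$ is finite dimensional with $n-1$ simple modules, and $A_1\to\dots\to A_m$ is a composition series of $A_1$. Now (1) and (2) follow by induction. The local ring $\End(U)$ maps onto $\End(M_1)$, so the two have the same residue skew-field. Hence (3) follows from Proposition \ref{factors}(2) and induction.

Conversely, let $U$ be the minimal projective presentation of any indecomposable $\tau$-rigid module, for instance a projective one. By Lemma \ref{cover} and Proposition \ref{jasso}, the map $A\to A_U$ followed by any composition series of $A_U$ is a composition series of $A$. This proves existence, and completes the proof of the bijection.
\end{proof}

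For path algebras, the statement on the length in the next corollary is \cite[Theorem 1.5]{HKO}.

\begin{cor}
Let $A$ be a finite dimensional hereditary algebra over any field. Every finite maximal chain of thick subcategories of $\Dcal^b(\md A)$ has length $n$. Its successive Verdier quotients are the categories $\Dcal^b(\md\End_A(S_i))$, up to ordering and equivalence.
\end{cor}

\begin{proof}
The chain corresponds to a composition series of $A$. So its first non-zero term is generated by a brick $M_1$ without self-extensions. This term is equivalent to $\Dcal^b(\md\End(M_1))$. The quotient by it is the bounded derived category of the perpendicular category $\md A_1$. Now use induction and Theorem \ref{main}(3).
\end{proof}

\section{Limits of the theorem}\label{limits}

The finiteness of the chain is essential, and so is the hypothesis on $R$ in Proposition \ref{first}.

\begin{ex}
Let $A$ be the Kronecker algebra, and let $\sigma$ be the map between its indecomposable projective modules given by one of the two arrows. Then $A_\sigma\cong M_2(k[x])$. The corresponding wide subcategory is a homogeneous tube, so $A_\sigma$ covers $A$. It is infinite dimensional, so it belongs to no composition series. Every maximal chain through it is infinite.
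\end{ex}

Universal localizations cannot be replaced by arbitrary ring epimorphisms.

\begin{ex}
The algebra $k[x]/(x^r)$ has one simple module, and its only composition series is $k[x]/(x^r)\to0$. Its factor algebras form a maximal chain of ring epimorphisms of length $r$.
\end{ex}

By Lemma \ref{thick}, Theorem \ref{main} is a statement about the thick subcategories of $\per A$ that are generated by two-term complexes. It does not extend to all thick subcategories, as the derived discrete algebras of \cite[Theorem 1.4]{HKO} show.

\medskip

The size of the field enters mainly through Proposition \ref{algebraic}; Proposition \ref{first} only requires $k$ to be infinite. So over any infinite field, (1), (2) and (3) hold for those composition series whose terms are matrix algebraic, and in particular for those whose terms are finite dimensional. We have not been able to remove the hypothesis on $k$ altogether.

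\medskip

{\it Problem. Does Theorem \ref{main} hold for all finite dimensional algebras over $\mathbb Q$, or over a finite field?}

\begin{thebibliography}{99}
\bibitem{AIR} T.~Adachi, O.~Iyama, I.~Reiten, {\em $\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.
\bibitem{AI} T.~Aihara, O.~Iyama, {\em Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.
\bibitem{Am} S.~A.~Amitsur, {\em Algebras over infinite fields}, Proc. Amer. Math. Soc. 7 (1956), 35--48.
\bibitem{AKL} L.~Angeleri H\"ugel, S.~Koenig, Q.~Liu, {\em On the uniqueness of stratifications of derived module categories}, arXiv:1006.5301.
\bibitem{AKL2} L.~Angeleri H\"ugel, S.~Koenig, Q.~Liu, {\em Jordan H\"older theorems for derived module categories of piecewise hereditary algebras}, arXiv:1104.3418.
\bibitem{As1} S.~Asai, {\em Maximal finite semibricks consist only of open bricks}, preprint.
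\bibitem{As2} S.~Asai, {\em Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.
\bibitem{BK} A.~Bondal, M.~Kapranov, {\em Enhanced triangulated categories}, Math. USSR-Sb. 70 (1991), 93--107.
\bibitem{Br} K.~Br\"uning, {\em Thick subcategories of the derived category of a hereditary algebra}, Homology Homotopy Appl. 9 (2007), 165--176.
\bibitem{BM} A.~B.~Buan, B.~R.~Marsh, {\em $\tau$-exceptional sequences}, J. Algebra 585 (2021), 36--68.
\bibitem{CX} H.~Chen, C.~Xi, {\em Good tilting modules and recollements of derived module categories}, Proc. London Math. Soc. 104 (2012), 959--996.
\bibitem{DIRRT} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, H.~Thomas, {\em Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 542--612.
\bibitem{Dr} Yu.~A.~Drozd, {\em Tame and wild matrix problems}, Lecture Notes in Math. 832, Springer, 1980, 242--258.
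\bibitem{Ga} M.~Garcia, {\em On thick subcategories of the category of projective presentations}, arXiv:2303.05226.
\bibitem{HKO} Y.~Hirano, M.~Kalck, G.~Ouchi, {\em Length of triangulated categories}, arXiv:2404.07583.
\bibitem{Ja} G.~Jasso, {\em Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.
\bibitem{Ka} M.~Kalck, {\em Derived categories of quasi-hereditary algebras and their derived composition series}, in: Representation theory -- current trends and perspectives, Eur. Math. Soc., 2017, 269--308.
\bibitem{MS} F.~Marks, J.~\v S\v tov\'\i\v cek, {\em Torsion classes, wide subcategories and localisations}, Bull. London Math. Soc. 49 (2017), 405--416.
\bibitem{MP} K.~Mousavand, C.~Paquette, {\em A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.
\bibitem{Ne} A.~Neeman, {\em The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.
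\bibitem{NR} A.~Neeman, A.~Ranicki, {\em Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004), 1385--1425.
\bibitem{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, {\em Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 105--117.
\bibitem{Ri1} C.~M.~Ringel, {\em Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.
\bibitem{Ri2} C.~M.~Ringel, {\em The braid group action on the set of exceptional sequences of a hereditary artin algebra}, Contemp. Math. 171 (1994), 339--352.
\bibitem{Sch} A.~H.~Schofield, {\em Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, Cambridge University Press, 1985.
\bibitem{Se} V.~V.~Sergeichuk, {\em Canonical matrices for linear matrix problems}, Linear Algebra Appl. 317 (2000), 53--102.
\end{thebibliography}

\end{document}
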